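\documentclass[tightenlines,eqsecnum,floats,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ints}{\int_\Sigma d^Dx\,}

\begin{document}

\title{Connection dynamics of higher dimensional scalar-tensor theories\\ without simplicity constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known connection dynamics of $(D+1)$-dimensional scalar-tensor gravity has gauge group $SO(D+1)$ and $D(D+1)(D-2)/2$ simplicity constraints per point. We construct a spatially covariant connection dynamics, with real canonical variables and no simplicity constraint, for every compact connected group of dimension at least $D$. A rotation constraint, linear in the connection, takes the place of the simplicity constraint. For a semisimple group of dimension $D$ only $D(D-3)/2$ such constraints are needed beyond the Gauss law, and for $D=3$ the Ashtekar-Barbero variables are recovered. Among regular formulations in which the metric is algebraic in the flux, we find the least number of additional constraints in every dimension, and our construction attains it. Groups of dimension $2D$ work on spatial manifolds of any topology. The constraints are of first class in both sectors of the coupling parameter $\omega$.
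\end{abstract}

\maketitle

\section{Introduction}

Scalar-tensor theories (STT) \cite{BD,BW} are among the simplest alternatives to general relativity (GR). They include the metric and Palatini $f(R)$ theories, they provide models of the accelerating Universe, and they appear in the low-energy limit of string theory. Some of these applications require more than four spacetime dimensions (see e.g.\ \cite{Qiang}).

To apply loop quantum gravity (LQG) \cite{Book} to such a theory, one first has to describe it on a Yang-Mills phase space with a compact gauge group and a Poisson commuting connection. In four dimensions this is achieved by the Ashtekar-Barbero variables \cite{AB}, which were extended to STT in Ref.~\cite{ZM}. For GR in $D+1$ dimensions, Bodendorfer, Thiemann and Thurn found a formulation with gauge group $SO(D+1)$ \cite{BTT}. Han, Ma and Zhang then established the corresponding result for STT \cite{HMZ}. Besides the Gauss law, these formulations need
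\begin{equation}
r_0=\tfrac12D(D+1)(D-2)\label{r0}
\end{equation}
independent simplicity constraints on the flux at each point. The corresponding operators are anomalous at the vertices of spin networks, and one has resorted to imposing only some of them \cite{Simp} or to imposing them weakly \cite{Long}. Other gauge groups were left for future research in Ref.~\cite{BTT}. The recent review \cite{Review} lists $SO(D+1)$ and the non-compact $SO(1,D)$ as the only known choices in general dimension. Peld\'an's earlier variables for arbitrary gauge group \cite{Peldan} address a different question, since they define four-dimensional theories with additional degrees of freedom.

In this paper we determine which compact groups can be used and how few constraints suffice. Let $r$ be the number of constraints per point that are needed, beyond the Gauss law, to reach the ADM phase space. For $D\ge3$ we prove the following.
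\begin{enumerate}
\item[(i)] Every compact connected group $G$ with $\dim G\ge D$ gives a first-class connection dynamics of STT without simplicity constraints. One auxiliary scalar is used for each $U(1)$ factor, and none if $G$ is semisimple. The construction is global on every parallelizable spatial manifold, and on every spatial manifold if $\dim G\ge2D$.
\item[(ii)] On a manifold of any topology, $r$ can be lowered from $r_0$ to $D(3D-5)/2$. With $\dim G=D$ it can be lowered to
\begin{equation}
r_{\min}=\tfrac12D(D-3)+z_D,\qquad z_4=z_7=1,\quad z_5=2,\quad z_D=0\ \text{otherwise}.\label{rmin}
\end{equation}
For example, in eleven spacetime dimensions $SO(11)$ with 440 additional constraints is replaced by $Spin(5)$ with 35.
\item[(iii)] Suppose that the metric and the scalar field are algebraic functions of the flux and of scalar fields, and that $G$ acts on these with finite stabilizers. Then $\dim G\ge D$ and $r\ge r_{\min}$. If $D\ge4$ and the additional constraints are themselves algebraic in these fields, then $so(D+1)$ is the unique smallest gauge algebra.
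\end{enumerate}
Our additional constraints involve the connection. By (iii), constraints of the simplicity type could not give a smaller group.

Two ingredients are taken from earlier work. One is the extension of the ADM phase space by frames subject to a rotation constraint \cite{HNS,Book}. The other is the idea of obtaining a connection as the derivative of a functional of the flux. It is used for the spin connection in Refs.~\cite{HNS,Book}, for the hybrid connection modulo simplicity constraints in Ref.~\cite{BTT}, and for the electric representation of Yang-Mills theory in Refs.~\cite{GJ,BFH}. The new step is to combine the two without requiring that the connection annihilate the frame.

Section II recalls the Hamiltonian structure of STT. Section III contains the construction and proves (i) and (ii), and section IV proves (iii). Two longer calculations are collected in Appendix A. The letters $a,b,\dots$ denote spatial indices and $i,j,\dots$ Lie algebra indices. The spatial manifold $\Sigma$ is compact without boundary, all fields are smooth, and $8\pi G_{\rm Newton}=1$. We take $D\ge3$, since $r_0=0$ for $D=2$.

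\section{Hamiltonian analysis}

We consider the action
\begin{equation}
S[g,\phi]=\int d^{D+1}x\sqrt{-g}\Big[\frac12\phi\mathcal R-\frac{\omega(\phi)}{2\phi}(\partial_\mu\phi)\partial^\mu\phi-V(\phi)\Big],\qquad\phi>0,
\end{equation}
and quote its canonical form from Ref.~\cite{HMZ}. The ADM phase space consists of the pairs $(h_{ab},\Pi^{ab})$ and $(\phi,\pi)$, with symplectic potential
\begin{equation}
\Theta_{\rm ADM}=\ints(\Pi^{ab}\delta h_{ab}+\pi\,\delta\phi).
\end{equation}
Let $\nabla$ and $R^{(D)}$ be the Levi-Civita derivative and the scalar curvature of $h_{ab}$, and let $\Pi=h_{ab}\Pi^{ab}$. Define
\begin{align}
H_a&=-2\nabla^b\Pi_{ab}+\pi\partial_a\phi,\qquad C=\Pi-\frac{D-1}{2}\phi\pi,\\
H_0&=\frac{2}{\sqrt h\,\phi}\Big(\Pi_{ab}\Pi^{ab}-\frac{\Pi^2}{D-1}\Big)-\frac12\sqrt h\,\phi R^{(D)}+\sqrt h\,U,\\
U&=\frac{\omega}{2\phi}(\nabla_a\phi)\nabla^a\phi+\nabla_a\nabla^a\phi+V(\phi).
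\end{align}
The theories fall into two sectors.

\subsection{Sector of $\omega(\phi)\neq-\frac{D}{D-1}$}

Here the constraints are $H_a$ and
\begin{equation}
H=H_0+\frac{2C^2}{\sqrt h\,\phi\,(D-1)\big(D+(D-1)\omega\big)}.
\end{equation}
They form a first-class system.

\subsection{Sector of $\omega(\phi)=-\frac{D}{D-1}$}

Here $C$ is a further constraint, which generates conformal transformations. As in Ref.~\cite{HMZ} we take $V=c\,\phi^{(D+1)/(D-1)}$ with a constant $c$, possibly zero, since otherwise the preservation of $C$ restricts the value of $\phi$. Then $H_a$, $H_0$ and $C$ form a first-class system.

In each sector the total Hamiltonian is a linear combination of the constraints.

\section{Connection-dynamical formulation}

\subsection{Review of the $SO(D+1)$ connection dynamics}

In Refs.~\cite{BTT,HMZ} the connection is written as $A=\Gamma+\beta K$, where $\Gamma$ is required to annihilate a frame built from the flux. The simplicity constraint $\pi^{a[IJ}\pi^{|b|KL]}=0$ ensures that the $so(D+1)$-valued flux $\pi^{aIJ}$ comes from such a frame. One then shows that $\Gamma$ is a functional derivative modulo this constraint, so that the symplectic reduction gives the ADM phase space.

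A connection that annihilates the frame must reproduce the Levi-Civita holonomy, which is generically all of $SO(D)$. This rules out small gauge groups. However, the reduction uses only two properties of $\Gamma$: it is a functional derivative, and the flux has vanishing covariant divergence with respect to it. We now obtain both properties directly.

\subsection{Canonical variables for a compact gauge group}

Let $G$ be a compact connected Lie group of dimension $n\ge D$. Its Lie algebra is $\g=\g_s\oplus\zz$, with $\g_s$ semisimple and $\zz$ the center, of dimension $z$. We denote the central part of $\lambda\in\g$ by $\lambda^\zz$. Fix an invariant inner product, written as a dot, and an orthonormal basis. Then $[u,v]_i=f_{ijk}u_jv_k$ with $f_{ijk}$ totally antisymmetric, and we choose the normalization $f_{ikl}f_{jkl}=2\delta_{ij}$ on $\g_s$.

The variables are a connection $A_a$ on a principal $G$-bundle $P$, a $\g$-valued vector density $E^a$ of weight one (the flux), and the pair $(\phi,\pi)$. If $z>0$ we add a Stueckelberg field $\theta$ with values in the torus $G/[G,G]$, together with its $\zz$-valued momentum $p$. For semisimple $G$ all terms containing $\theta$ or $p$ are absent. The symplectic potential is
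\begin{equation}
\Theta=\ints\big(\beta^{-1}E^a\cdot\delta A_a+p\cdot\delta\theta+\pi\,\delta\phi\big),\label{Theta}
\end{equation}
where $\beta\neq0$ is real. Thus
\begin{equation}
\{A_{ai}(x),E^b_j(y)\}=\beta\,\delta_a^b\delta_{ij}\delta^D(x,y),\qquad\{A,A\}=\{E,E\}=0.
\end{equation}
The Gaussian constraint
\begin{equation}
\cG=\beta^{-1}\big(\partial_aE^a+[A_a,E^a]\big)+p
\end{equation}
generates, through $\cG[\lambda]=\int\lambda\cdot\cG$, the transformations
\begin{equation}
\delta A_a=-\partial_a\lambda-[A_a,\lambda],\qquad\delta E^a=[\lambda,E^a],\qquad\delta\theta=\lambda^\zz.\label{gauge}
\end{equation}

We call a flux \emph{admissible} if at every point
\begin{enumerate}
\item[(A1)] $E^1,\dots,E^D$ are linearly independent in $\g$, and
\item[(A2)] no nonzero element of $\g_s$ commutes with all of them.
\end{enumerate}
These are open conditions, which generalize the invertibility of the triad. Our phase space consists of the fields with admissible flux.

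Let us check that such fields exist. In the space $\g^D$, condition (A1) fails on a set of codimension $n-D+1$. If (A2) fails, all $E^a$ lie in the centralizer of some nonzero $\lambda\in\g_s$. Up to conjugation there are finitely many such centralizers, since each is determined by the roots that vanish on $\lambda$. Each has some codimension $d\ge2$ in $\g$. The $D$-tuples lying in one of its conjugates are the smooth image of a manifold of dimension $d+D(n-d)$. Hence (A2) fails on a set of codimension at least $2(D-1)>D$. Both exceptional sets are invariant under changes of the spatial basis. This has three consequences.
\begin{itemize}
\item Admissible tuples exist whenever $n\ge D$. On a parallelizable $\Sigma$, a constant admissible tuple in a global frame is an admissible flux on the trivial bundle.
\item If $n\ge2D$, both codimensions exceed $\dim\Sigma$. By the transversality theorem \cite{Hirsch}, a generic flux on the trivial bundle is then admissible, for any $\Sigma$.
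\item If $n=D$, then (A1) implies (A2), and an admissible flux is a densitized isomorphism between $T^*\Sigma$ and the adjoint bundle $\ad P$.
\end{itemize}
On the trivial bundle the field $\theta$ also exists globally.

An admissible flux defines a Riemannian metric and a frame by
\begin{equation}
h\,h^{ab}=E^a\cdot E^b,\qquad e^a=E^a/\sqrt h,\qquad e_a=h_{ab}e^b,\label{metric}
\end{equation}
so that $e^a\cdot e_b=\delta^a_b$. Let $\cD_a$ act with $A_a$ on internal indices and with $\nabla_a$ on spatial indices. At each point define a linear map on $\g_s$ by
\begin{equation}
M\lambda=[e_b,[\lambda,e^b]].
\end{equation}
Since $\lambda\cdot M\lambda=h_{ab}[\lambda,e^a]\cdot[\lambda,e^b]$, condition (A2) says that $M$ is invertible. We can therefore define the local functional
\begin{equation}
W[A,E,\theta]=\ints E^a\cdot\Big(M^{-1}[e_b,\cD_ae^b]+A_a^\zz+\partial_a\theta\Big).\label{W}
\end{equation}
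It is built from covariant quantities, so it is invariant under all automorphisms of $P$, including those that cover diffeomorphisms of $\Sigma$. Under a shift $A_a\to A_a+B_a$, the term $[e_b,\cD_ae^b]$ changes by $M(B_a-B_a^\zz)$. Hence
\begin{equation}
W[A+B,E,\theta]=W[A,E,\theta]+\ints E^a\cdot B_a.\label{shift}
\end{equation}

Now set
\begin{equation}
K_a=\frac1\beta\frac{\delta W}{\delta E^a},\qquad\tilde p=p-\frac1\beta\frac{\delta W}{\delta\theta}=p+\frac1\beta(\partial_aE^a)^\zz.\label{K}
\end{equation}
By the invariance of $W$, $K_a$ is a one-form with values in $\ad P$. By Eq.~(\ref{shift}), the connection $\Gamma_a=A_a-\beta K_a$ does not depend on $A$. Thus
\begin{equation}
A_a=\Gamma_a(E,\theta)+\beta K_a,
\end{equation}
and $(K,E,\theta,\tilde p,\phi,\pi)$ are global coordinates on the phase space. Equation (\ref{shift}) also gives $\delta W/\delta A_a=E^a$. Substituting the full variation of $W$ into Eq.~(\ref{Theta}), we obtain
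\begin{equation}
\Theta=\beta^{-1}\delta W+\ints\big(-K_a\cdot\delta E^a+\tilde p\cdot\delta\theta+\pi\,\delta\phi\big).\label{key}
\end{equation}
Therefore $(K,E)$, $(\theta,\tilde p)$ and $(\phi,\pi)$ are canonical pairs, with $\{K_{ai}(x),E^b_j(y)\}=\delta_a^b\delta_{ij}\delta^D(x,y)$.

Next we evaluate both sides of Eq.~(\ref{key}) on the variation (\ref{gauge}). The left side gives $\cG[\lambda]$, and $\delta W=0$ on the right. We find
\begin{equation}
\cG=[K_a,E^a]+\tilde p.\label{GK}
\end{equation}
No constraint has been used in Eqs.~(\ref{key}) and (\ref{GK}). They hold on the whole phase space.

\subsection{Symplectic reduction}

In place of the simplicity constraint we impose the rotation constraint
\begin{equation}
J_{ij}=K_{ai}E^a_j-K_{aj}E^a_i=0.\label{J}
\end{equation}
For an antisymmetric matrix field $\Lambda_{ij}$, put $J[\Lambda]=-\int K_a\cdot\Lambda E^a$. This generates $\delta E^a=\Lambda E^a$ and $\delta K_a=\Lambda K_a$, and leaves $\theta,\tilde p,\phi,\pi$ fixed. By Eq.~(\ref{GK}), $\cG[\lambda]=J[\ad\lambda]+\int\lambda\cdot\tilde p$. Hence
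\begin{align}
\{\cG[\lambda],\cG[\mu]\}&=\cG\big[[\lambda,\mu]\big],\nonumber\\
\{\cG[\lambda],J[\Lambda]\}&=J\big[[\ad\lambda,\Lambda]\big],\label{algebra}\\
\{J[\Lambda],J[\Lambda']\}&=J\big[[\Lambda,\Lambda']\big].\nonumber
\end{align}

Let $\cZ$ be the surface $\cG=J=0$. Contracting Eq.~(\ref{J}) with $e_{bj}$ gives $K_b=(K_a\cdot e_b)\,e^a$. A further contraction with $e_c$ shows that $K_b\cdot e_c$ is symmetric. Since $[K_a,E^a]_i=\frac12f_{ijk}J_{jk}$, the Gaussian constraint then reduces to $\tilde p=0$. Thus on $\cZ$
\begin{equation}
K_a=k_{ab}\,e^b,\qquad k_{ab}=k_{ba},\qquad\tilde p=0,\label{Z}
\end{equation}
and conversely these conditions imply $\cG=J=0$. In particular, the flux is left completely free.

At each point, Eq.~(\ref{Z}) amounts to $Dn-\frac12D(D+1)+z$ linear conditions on $(K,\tilde p)$. The $n$ components of (\ref{GK}) are among them. They are independent, because $\lambda\mapsto([\lambda,E^a],\lambda^\zz)$ is injective by (A2). So the number of independent constraints beyond the Gauss law is
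\begin{equation}
r=(D-1)n+z-\tfrac12D(D+1).\label{r}
\end{equation}

We define a map $\rho$ from the whole phase space to the ADM phase space. It keeps $\phi$ and $\pi$, takes $h_{ab}$ from Eq.~(\ref{metric}), and sets
\begin{equation}
\Pi^{ab}=\tfrac12\sqrt h\,(k^{ab}-k\,h^{ab}),\qquad k_{ab}=K_{(a}\cdot e_{b)},\qquad k=h^{ab}k_{ab}.\label{Pi}
\end{equation}
All these functions Poisson commute with $\cG$ and $J$. At a point of $\cZ$, and for an arbitrary $\delta E^a$, we have
\begin{equation}
-K_a\cdot\delta E^a=-\frac{k_{ab}}{2\sqrt h}\,\delta(h\,h^{ab})=\Pi^{ab}\delta h_{ab}.\label{KdE}
\end{equation}
By Eq.~(\ref{key}), the restriction of $\Theta$ to $\cZ$ is thus $\rho^*\Theta_{\rm ADM}+\beta^{-1}\delta W$. The symplectic forms therefore satisfy
\begin{equation}
\Omega|_{\cZ}=(\rho|_{\cZ})^*\Omega_{\rm ADM}.\label{Omega}
\end{equation}
It remains to identify the image and the fibers of $\rho|_\cZ$.

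Take any point of $\cZ$, with frame $e_0^a$ and metric $h_0$. For every metric $h$ there is a unique positive, $h_0$-self-adjoint field $L^a{}_b$ with $h^{ab}=L^a{}_cL^b{}_dh_0^{cd}$. The flux $E^a=\sqrt h\,L^a{}_be_0^b$ has metric $h$. It is admissible, because it spans the same subspace of $\g$ as $e_0^a$. Keep $\theta$ fixed, solve Eq.~(\ref{Pi}) for $k_{ab}$ in terms of an arbitrary $\Pi^{ab}$, and define $K$ and $\tilde p$ by Eq.~(\ref{Z}). This gives a smooth global right inverse of $\rho|_\cZ$ through the chosen point. Hence $\rho|_\cZ$ and its differential are surjective.

Now take a smooth path in a fiber of $\rho|_\cZ$, so that $h_{ab}$ and $k_{ab}$ are constant along it. Introduce the matrices
\begin{equation}
Q_{ij}=e^a_ie_{aj},\qquad Y_{ij}=\dot e^a_ie_{aj},\qquad\Lambda=Y-Y^T-QY.
\end{equation}
Here $Q$ is the orthogonal projector onto the span of the $e^a$, and $YQ=Y$. Because $e^a\cdot e^b$ is constant, $QY$ is antisymmetric. It follows that $\Lambda$ is antisymmetric and $\Lambda Q=Y$. Thus $\dot e^a=\Lambda e^a$, and $\dot K_a=\Lambda K_a$ by Eq.~(\ref{Z}). The path is therefore generated by $J[\Lambda]+\cG[\dot\theta]$. Conversely, $\rho$ is constant along every flow generated by $\cG$ and $J$.

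So the gauge orbits in $\cZ$ are exactly the path components of the fibers. A fiber may have several components, as it does for the Ashtekar-Barbero variables, and as usual we identify them. We conclude that \emph{the symplectic reduction by $\cG$ and $J$ is the full ADM phase space of STT.}

We record the consequence for Poisson brackets. Let $u,v$ be local functionals of the ADM variables, and let $X$ be the Hamiltonian vector field of $u\circ\rho$. It is tangent to $\cZ$, because $u\circ\rho$ commutes with $\cG$ and $J$. By Eq.~(\ref{Omega}) and the surjectivity of $d(\rho|_\cZ)$, the vector $d\rho(X)$ is the Hamiltonian vector of $u$. Hence
\begin{equation}
\{u\circ\rho,v\circ\rho\}=\{u,v\}_{\rm ADM}\circ\rho\qquad\text{on }\cZ.\label{brackets}
\end{equation}

\subsection{Connection dynamics for STT in both sectors}

Let $F_{ab}=\partial_aA_b-\partial_bA_a+[A_a,A_b]$. The horizontal lift of a vector field $N^a$ is an infinitesimal automorphism of $P$. It acts by
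\begin{equation}
\delta A_b=N^aF_{ab},\qquad\delta\theta=N^a(\partial_a\theta+A_a^\zz),\qquad\delta\phi=\mathcal L_N\phi,\qquad\delta h_{ab}=\mathcal L_Nh_{ab},
\end{equation}
and leaves $W$ invariant. On this variation the left side of Eq.~(\ref{key}) equals $\int N^a\cH_a$, where
\begin{equation}
\cH_a=\beta^{-1}F_{ab}\cdot E^b+p\cdot(\partial_a\theta+A_a^\zz)+\pi\partial_a\phi.\label{Ha}
\end{equation}
By Eq.~(\ref{KdE}), the right side equals $\int N^aH_a\circ\rho$ up to terms linear in $J$ and $\tilde p$. Thus Eq.~(\ref{Ha}) is the diffeomorphism constraint, and it has the usual Yang-Mills form.

For the other constraints we note that Eq.~(\ref{Pi}) gives
\begin{equation}
\Pi=-\frac{D-1}{2}K_a\cdot E^a,\qquad\Pi_{ab}\Pi^{ab}-\frac{\Pi^2}{D-1}=\frac h4\,(k_{ab}k^{ab}-k^2).
\end{equation}
The pull-backs of $C$, $H_0$ and $H$ by $\rho$ are therefore
\begin{align}
\mathcal C&=-\frac{D-1}{2}\,(K_a\cdot E^a+\phi\pi),\\
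\cH_0&=\frac{\sqrt h}{2\phi}(k_{ab}k^{ab}-k^2)-\frac12\sqrt h\,\phi R^{(D)}+\sqrt h\,U,\label{H0}\\
\cH&=\cH_0+\frac{(K_a\cdot E^a+\phi\pi)^2}{2\sqrt h\,\phi\,\big(\omega+\frac{D}{D-1}\big)}.
\end{align}
In the sector $\omega\neq-\frac{D}{D-1}$ the constraints are $(\cG,J,\cH_a,\cH)$. In the sector $\omega=-\frac{D}{D-1}$ they are $(\cG,J,\cH_a,\cH_0,\mathcal C)$.

To check the constraint algebra we may replace $\cH_a$ by $H_a\circ\rho$. The constraints $\cG$ and $J$ close by Eq.~(\ref{algebra}) and commute with all the others. By Eq.~(\ref{brackets}), the remaining brackets agree on $\cZ$ with the brackets of section II, and so they vanish on the full constraint surface. Hence \emph{both sectors of STT are equivalent to a first-class connection dynamics with gauge group $G$, on any bundle that carries admissible fields.} This proves (i).

To obtain (ii), recall that the compact simple Lie algebras have dimensions $3$, $8$, $10$, or at least $14$. The nonzero dimensions of compact semisimple algebras are thus $3$, $6$ and all integers from $8$ on. In particular there is a semisimple group of dimension $2D$. It works on every $\Sigma$, and Eq.~(\ref{r}) gives $r=D(3D-5)/2$, which is less than $r_0$ for all $D\ge4$. For $n=D$, Eq.~(\ref{r}) gives $r=\frac12D(D-3)+z$, and the smallest possible $z$ is the number $z_D$ of Eq.~(\ref{rmin}). This case covers, for instance, $\Sigma=\Sigma_3\times T^{D-3}$ and $\Sigma=\Sigma_3\times S^{D-3}$ for any orientable three-manifold $\Sigma_3$, since these products are parallelizable. Table~\ref{tab} compares the results.

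\begin{table}[h]
\caption{\label{tab}Number $r$ of constraints per point beyond the Gauss law.}
\begin{tabular}{c|c|c|c|l}
\hline
$D+1$ & $SO(D+1)$ \cite{BTT,HMZ} & $n=2D$, any $\Sigma$ & $n=D$ & group with $n=D$\\
\hline
4 & 6 & 6 & 0 & $SU(2)$\\
5 & 20 & 14 & 3 & $SU(2)\times U(1)$\\
6 & 45 & 25 & 7 & $SU(2)\times U(1)^2$\\
7 & 84 & 39 & 9 & $SU(2)^2$\\
8 & 140 & 56 & 15 & $SU(2)^2\times U(1)$\\
9 & 216 & 76 & 20 & $SU(3)$\\
10 & 315 & 99 & 27 & $SU(2)^3$\\
11 & 440 & 125 & 35 & $Spin(5)$\\
\hline
\end{tabular}
\end{table}

\subsection{Explicit form for semisimple groups of dimension $D$}

Let $G$ be semisimple with $n=D$. Then $e^a_i$ is an ordinary $D$-bein and $M=2$. Define the torsion of $A$ and its trace by
\begin{equation}
T_{ijk}=e^a_ie^b_j(\cD_ae_{bk}-\cD_be_{ak}),\qquad t_i=T_{ijj}.
\end{equation}
Equation (\ref{W}) becomes
\begin{equation}
W=\frac14\ints\sqrt h\,f_{ijk}T_{ijk}.\label{WT}
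\end{equation}
In Appendix A we show that $\sqrt h\,t_i=\beta\cG_i$ and that, with $K_{ij}=e^a_iK_{aj}$,
\begin{align}
4\beta K_{ij}&=2f_{jkl}T_{ikl}-f_{ikl}T_{klj}-2f_{ijk}t_k,\label{KT}\\
R^{(D)}&=-F_{ab}\cdot[e^a,e^b]-\tfrac14T_{ijk}T_{ijk}+\tfrac12T_{ijk}T_{jki}+t_it_i-2\nabla_a(t_ie^a_i).\label{RT}
\end{align}
Since $J_{ij}=\sqrt h\,(K_{ji}-K_{ij})$, Eq.~(\ref{KT}) gives
\begin{equation}
J_{ij}=f_{ijk}\cG_k+\frac{3\sqrt h}{4\beta}S_{ij},\qquad S_{ij}=f_{ikl}T_{[jkl]}-f_{jkl}T_{[ikl]}.\label{S}
\end{equation}
The Jacobi identity implies $f_{ijk}S_{jk}=0$. So $S_{ij}$ lies in the orthogonal complement of $\ad\,\g$ in $so(D)$, and $S_{ij}=0$ are precisely the $D(D-3)/2$ additional constraints. Modulo the Gaussian constraint, Eq.~(\ref{H0}) reads
\begin{equation}
\cH_0=\frac{\phi}{2\sqrt h}F_{ab}\cdot[E^a,E^b]+\frac{\phi\sqrt h}{8}\big(T_{ijk}T_{ijk}-2T_{ijk}T_{jki}\big)+\frac{\sqrt h}{2\phi}\big(K_{(ij)}K_{(ij)}-K_{ii}K_{jj}\big)+\sqrt h\,U.
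\end{equation}

For $D=3$ and $G=SU(2)$, both $f_{ijk}$ and $T_{[ijk]}$ are proportional to $\epsilon_{ijk}$, so $S_{ij}$ vanishes identically. Moreover, Eq.~(\ref{KT}) gives $K=0$ when $A$ is the spin connection, so $\Gamma$ is the spin connection. We recover the Ashtekar-Barbero variables for STT \cite{AB,ZM}.

Thiemann's identities \cite{Thiemann} also extend to these groups. Let $\mathcal V=\int\sqrt h$ and $H_E=\int F_{ab}\cdot[E^a,E^b]/\sqrt h$. From $\delta\sqrt h=e_a\cdot\delta E^a/(D-1)$ and Eqs.~(\ref{WT}) and (\ref{K}), we get in turn
\begin{equation}
\{A_a,\mathcal V\}=\frac{\beta\,e_a}{D-1},\qquad\{H_E,\mathcal V\}=\frac{4\beta\,W}{D-1},\qquad\{A_a,W\}=\beta^2K_a.\label{Thiemann}
\end{equation}
Thus the co-frame, the torsion and $K_a$ can all be written as Poisson brackets of the kind used in four-dimensional LQG.

\section{Minimal number of constraints}

We first specify the formulations to be compared. The variables are a Yang-Mills pair $(A,E)$ for a compact group $G$ of dimension $n$, and scalar fields $X$ with values in an $s$-dimensional $G$-manifold, together with their momenta. The values of $(E,X)$ range over an open set $\mathcal U$ that is invariant under $G$ and under the group $GL^+(D)$ of changes of spatial basis. We assume that $h_{ab}$ and $\phi$ are smooth, $G$-invariant and $GL^+(D)$-covariant functions on $\mathcal U$, with independent differentials. Finally, the $n$ Gaussian constraints and $r$ further independent first-class constraints per point reduce the phase space to the ADM phase space. Counting degrees of freedom as in Refs.~\cite{BTT,HMZ}, this means
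\begin{equation}
r=(D-1)n+s-\tfrac12D(D+1)-1.\label{count}
\end{equation}
We call the formulation \emph{regular} if $G$ acts on $\mathcal U$ with finite stabilizers. The formulations of section III are regular, with $X=(\phi,\theta)$. So is that of Ref.~\cite{HMZ} near its constraint surface, because the components of a non-degenerate simple flux generate $so(D+1)$.

\subsection{General additional constraints}

Suppose that the $n$ spatial vectors $E^a_i$ fail to span the tangent space at some point of $\mathcal U$. Choose a covector $\xi\neq0$ that annihilates them, and a vector $v\neq0$ with $\xi_av^a=0$. The shears $\delta^a_b+\tau v^a\xi_b$, $\tau\in\mathbb R$, have unit determinant and fix $(E,X)$. By covariance they preserve $h_{ab}$. This is impossible, since the orthogonal group of $h_{ab}$ is compact. Hence (A1) holds on $\mathcal U$, and $n\ge D$. If $n=D$, it follows also that $T\Sigma\cong\ad P$. So the topological condition met in section III is shared by every formulation with a group of this size.

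If $n\ge D+1$, Eq.~(\ref{count}) gives
\begin{equation}
r\ge\tfrac12D(D-3)+D-2\ge r_{\min}.
\end{equation}

If $n=D$, it gives $r=\frac12D(D-3)+s-1$. An infinitesimal change of basis $L$ acts on the invertible matrix $E$ by $\delta E=(L-\mathrm{tr}\,L)E$, and every $\delta E$ is of this form. Since $\phi$ is a scalar, we get $\partial\phi/\partial E=0$. Therefore $\partial\phi/\partial X\neq0$ and $s\ge1$. Suppose in addition that the formulation is regular. The center of $G$ does not move $E$, so its orbits in the space of $X$ have dimension $z$. As $\phi$ is constant along them, $s\ge z+1\ge z_D+1$.

In summary, \emph{every formulation in this class has $\dim G\ge D$ and $r\ge D(D-3)/2$, and every regular one has $r\ge r_{\min}$.} By section III, the value $r_{\min}$ is attained for every $D\ge3$.

\subsection{Additional constraints of simplicity type}

Now let $D\ge4$, and consider a regular formulation whose additional constraints are algebraic in $(E,X)$. By this we mean that they define an invariant submanifold $\mathcal S\subset\mathcal U$ of codimension $r$, on which $h_{ab}$ and $\phi$ still have independent differentials.

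By Eq.~(\ref{count}), the level sets of $(h_{ab},\phi)$ in $\mathcal S$ have dimension $n$. They therefore have the same tangent spaces as the $G$-orbits. Fix a point of $\mathcal S$ and a basis in which $h_{ab}=\delta_{ab}$. Spatial rotations preserve the level set, so each infinitesimal rotation can be compensated by a unique element of $\g$. In other words, the stabilizer of the point in $\g\oplus so(D)$ projects isomorphically onto $so(D)$. By (A1) it also projects injectively into $\g$. Its image is a subalgebra $\kk\cong so(D)$, which acts on $\mathfrak v=\mathrm{span}(E^1,\dots,E^D)$ by the vector representation.

For $D\ge4$, $so(D)$ has no ideal of dimension $D$. By Schur's lemma $\mathfrak v$ is then orthogonal to $\kk$, and
\begin{equation}
n\ge\tfrac12D(D-1)+D=\tfrac12D(D+1).
\end{equation}
Suppose that equality holds, so that $\g=\kk\oplus\mathfrak v$. There is no nonzero $SO(D)$-invariant three-form on $\mathfrak v$, and hence $[\mathfrak v,\mathfrak v]\subset\kk$. By the Jacobi identity, $[u_1,u_2]\cdot[u_3,u_4]$ has the symmetries of a curvature tensor on $\mathfrak v$. Being $SO(D)$-invariant, it has constant sectional curvature. The constant is positive, since $\lambda\cdot[u_1,u_2]=[\lambda,u_1]\cdot u_2$ is nonzero for some $\lambda\in\kk$ and $u_1,u_2\in\mathfrak v$. As $\kk$ acts faithfully on $\mathfrak v$, this fixes the brackets to be those of $so(D+1)$.

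We conclude that \emph{with constraints of simplicity type, $so(D+1)$ is the unique gauge algebra of least dimension.} This completes the proof of (iii).

\section{Concluding Remarks}

We have shown that the connection dynamics of higher dimensional STT requires neither the group $SO(D+1)$ nor the simplicity constraint. For any compact connected group of dimension at least $D$, the functional (\ref{W}) generates a canonical transformation that turns the Gauss law into part of a rotation constraint. Imposing the rest of this constraint gives the ADM phase space, and both sectors of STT become first-class systems. The number of additional constraints grows as $D^2$ rather than $D^3$, and its minimum in the class of section IV is given by Eq.~(\ref{rmin}). The reduction does not use the form of the Hamiltonian. It therefore applies equally to GR, and to any first-class theory whose phase space consists of $(h_{ab},\Pi^{ab})$ and further canonical pairs of tensor fields.

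Our results are classical. The compact group and the canonical brackets allow the usual holonomy-flux representation, and Eq.~(\ref{Thiemann}) offers a way to regularize the constraints. However, the constraint (\ref{S}) contains the connection, so it cannot be expected to reduce to a restriction on the labels of a spin network. Whether it can be quantized without anomaly remains open.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Here we derive Eqs.~(\ref{KT}) and (\ref{RT}) for semisimple $G$ with $n=D$. The matrix $(\ad A_a)_{jk}=f_{jlk}A_{al}$ is an $so(D)$ connection. Let $\kappa_{ajk}=-\kappa_{akj}$ be its difference from the spin connection, and let $\kappa_{ijk}=e^a_i\kappa_{ajk}$. Then $\cD_ae^b_j=\kappa_{ajk}e^b_k$, and so
\begin{equation}
T_{ijk}=\kappa_{jik}-\kappa_{ijk},\qquad t_i=\kappa_{jij}=\frac{\cD_aE^a_i}{\sqrt h}=\frac{\beta\cG_i}{\sqrt h}.\label{kappa}
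\end{equation}

To compute $K_{ij}$, we vary the frame at fixed $A$ by $\delta e_{ai}=\varepsilon_{ij}e_{aj}$. This gives
\begin{equation}
\delta e^a_j=-\varepsilon_{ij}e^a_i,\qquad\delta\sqrt h=\sqrt h\,\varepsilon_{ii},
\end{equation}
and, with $\cD_i=e^a_i\cD_a$,
\begin{equation}
\delta T_{ijk}=\cD_i\varepsilon_{kj}-\cD_j\varepsilon_{ki}+\varepsilon_{km}T_{ijm}-\varepsilon_{mi}T_{mjk}-\varepsilon_{mj}T_{imk}.
\end{equation}
We insert these into Eq.~(\ref{WT}) and integrate by parts, using Eq.~(\ref{kappa}) and the invariance of $f_{ijk}$. With $\sigma=f_{ijk}T_{ijk}$, the result is
\begin{equation}
4\,\delta W=\ints\sqrt h\,\varepsilon_{ij}\big(\sigma\delta_{ij}+2f_{ijk}t_k+f_{ikl}T_{klj}-2f_{jkl}T_{ikl}\big).
\end{equation}
On the other hand, Eq.~(\ref{K}) gives
\begin{equation}
\delta W=\beta\ints K_a\cdot\delta E^a=\beta\ints\sqrt h\,\varepsilon_{ij}\big(K_{ll}\delta_{ij}-K_{ij}\big).
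\end{equation}
We compare the coefficients of $\varepsilon_{ij}$. Their traces give $4\beta K_{ll}=\sigma$, and substituting this back yields Eq.~(\ref{KT}). Equation (\ref{S}) follows by antisymmetrizing and using $3f_{ikl}T_{[jkl]}=f_{ikl}(2T_{jkl}+T_{klj})$.

For the scalar curvature, we start from the relation between the curvatures of the two $so(D)$ connections,
\begin{equation}
f_{ikj}F_{abk}=R_{abij}+\nabla_a\kappa_{bij}-\nabla_b\kappa_{aij}+\kappa_{aik}\kappa_{bkj}-\kappa_{bik}\kappa_{akj},
\end{equation}
where $\nabla$ includes the spin connection. Contraction with $e^a_ie^b_j$ gives
\begin{equation}
-F_{ab}\cdot[e^a,e^b]=R^{(D)}+2\nabla_a(t_ie^a_i)-t_it_i-\kappa_{ijk}\kappa_{jki}.\label{FR}
\end{equation}
From Eq.~(\ref{kappa}) we have
\begin{equation}
T_{ijk}T_{ijk}=2\kappa_{ijk}\kappa_{ijk}+2\kappa_{ijk}\kappa_{jki},\qquad T_{ijk}T_{jki}=\kappa_{ijk}\kappa_{ijk}+3\kappa_{ijk}\kappa_{jki}.
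\end{equation}
Hence $\kappa_{ijk}\kappa_{jki}=\frac12T_{ijk}T_{jki}-\frac14T_{ijk}T_{ijk}$, and Eq.~(\ref{FR}) becomes Eq.~(\ref{RT}).

\end{document}
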